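\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\II}{\mathbb I}
\newcommand{\vu}{\mathbf u}
\newcommand{\vr}{\varrho}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\mathfrak z}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\md}{\,\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Finite time blow-up with bounded density for a three dimensional compressible Oldroyd--B model}
\author{Claude}
\date{Autonomous unpublished manuscript}
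\maketitle

\begin{abstract}
We study the compressible Oldroyd--B model with stress diffusion of Barrett, Lu and S\"uli. Lu and Zhang proved that a two dimensional strong solution, possibly with vacuum, stays regular as long as the fluid density is bounded, and they left the three dimensional case open. We show that this criterion is false in three dimensions. For all viscosities, diffusion coefficients and adiabatic exponents, and any positive coefficient of the quadratic polymer pressure, we construct an unforced strong solution in a ball whose velocity and polymer number density blow up in finite time, while the fluid density stays below any prescribed positive constant. As a consequence, conditional regularity of weak solutions fails as well. The singularity is produced by an infinite sequence of collisions between thin shells of fluid separated by vacuum.
\end{abstract}

{\bf Keywords:} compressible Oldroyd--B model; finite time blow-up; bounded density; blow-up criterion; conditional regularity.

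\section{Introduction}

Macroscopic models of dilute polymer solutions arise by taking moments of a kinetic equation. For Hookean dumbbells in a compressible solvent this was done by Barrett, Lu and S\"uli \cite{BLS}, starting from the Navier--Stokes--Fokker--Planck equations of \cite{BS}. Without external force their model reads
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{e1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)-\mu\Delta\vu-\nu\nabla\Div\vu&=\Div\TT-\nabla q(\eta),\label{e2}\\
\partial_t\eta+\Div(\eta\vu)&=\e\Delta\eta,\label{e3}\\
\partial_t\TT+\operatorname{Div}(\vu\,\TT)-\nabla\vu\,\TT-\TT\,\nabla^{\rm T}\vu&=\e\Delta\TT+\frac1{2\lambda}(k\eta\,\II-\TT).\label{e4}
\end{align}
Here $\vr$ is the fluid density, $\vu$ the velocity, $\eta$ the polymer number density and $\TT$ the extra stress. The fluid pressure and the polymer pressure are
$$p(\vr)=a\vr^\gamma,\qquad q(\eta)=kL\eta+\de\,\eta^2 .$$
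Throughout the paper $a,\mu,\e,k,\lambda,\de>0$, $\nu,L\ge0$ and $\gamma>1$. The system is posed in a bounded domain $\Omega$, with
\begin{equation}\label{bc}
\vu=0,\qquad \partial_{\bf n}\eta=0,\qquad\partial_{\bf n}\TT=0\qquad\text{on }\partial\Omega .
\end{equation}

For the barotropic Navier--Stokes equations, singularities are closely tied to concentration of mass. Sun, Wang and Zhang \cite{SWZ} proved that a three dimensional strong solution, possibly with vacuum, can be continued while its density is bounded, provided $\nu<8\mu$. This range was enlarged by Wen and Zhu \cite{WZ}. In the imploding solutions of Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} and of Buckmaster, Cao-Labora and G\'omez-Serrano \cite{BCG}, the density does become infinite.

The continuation criteria for compressible viscoelastic fluids in \cite{DLZ,FZ} also require bounds on the elastic unknowns. One may hope that stress diffusion makes such bounds unnecessary, since it gives global regularity for the planar incompressible model \cite{CK}. Lu and Zhang \cite{LZ} confirmed this for \eqref{e1}--\eqref{bc} in two dimensions: an upper bound of $\vr$ prevents blow-up. Together with their weak-strong uniqueness theorem, this gave a conditional regularity theorem for the weak solutions of \cite{BLS}. They left open whether the criterion holds in three dimensions \cite[Remark 2.7]{LZ}. In that dimension, global strong solutions near equilibrium were obtained in \cite{WW}, and large weak solutions of a power-law modification in \cite{LP}.

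We answer the question in the negative. The singularity we construct is driven by the polymer pressure. It occurs for all viscosities, including those for which the solvent alone obeys the criterion of \cite{SWZ}.

\section{Main results}

From now on $\Omega$ is the unit ball of $\R^3$. We first recall the local theory, and then state the blow-up theorem and its consequence for weak solutions.

\subsection{Strong solutions}

We write $W^{2,2}_{\bf n}$ for the functions in $W^{2,2}(\Omega)$ with vanishing normal derivative.

\begin{theorem}[{\cite[Theorem 2.3]{LZ}}]\label{thm-local}
Let $0\le\vr_0\in W^{1,6}$, $\vu_0\in W^{1,2}_0\cap W^{2,2}$, $0\le\eta_0\in W^{2,2}_{\bf n}$ and $0\le\TT_0=\TT_0^{\rm T}\in W^{2,2}_{\bf n}$. Assume that, for some $g\in L^2$,
\begin{equation}\label{compat}
-\mu\Delta\vu_0-\nu\nabla\Div\vu_0+\nabla p(\vr_0)+\nabla q(\eta_0)-\Div\TT_0=\sqrt{\vr_0}\,g .
\end{equation}
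Then \eqref{e1}--\eqref{bc} has a unique maximal strong solution on an interval $[0,T_*)$. For $T<T_*$,
\begin{gather*}
\vr\in C([0,T];W^{1,6}),\qquad \vu\in C([0,T];W^{2,2})\cap L^2(0,T;W^{2,6}),\\
(\eta,\TT)\in C([0,T];W^{2,2}_{\bf n})\cap L^2(0,T;W^{3,2}).
\end{gather*}
If $T_*<\infty$, then
\begin{equation}\label{crit}
\|\vr\|_{L^\infty((0,T_*)\times\Omega)}+\|\eta\|_{L^\infty((0,T_*)\times\Omega)}+\|\TT\|_{L^2(0,T_*;L^\infty)}=\infty .
\end{equation}
\end{theorem}

For the same class of data in two dimensions, \cite[Theorem 2.6]{LZ} shows that the first term in \eqref{crit} must be infinite.

\subsection{Blow-up with bounded density}

\begin{theorem}\label{thm-main}
There is $\beta\in(0.49,0.5)$ with the following property. For every $\delta>0$ there are radially symmetric data as in Theorem \ref{thm-local}, with $\vr_0\in C^{1}(\overline\Omega)$, $\vu_0$ smooth, $\eta_0$ a positive constant and $\TT_0$ a positive constant multiple of $\II$, such that $T_*<\delta$ and
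$$\sup_{[0,T_*)\times\Omega}\vr\le\delta .$$
Moreover, there is $c>0$ such that, for all $t<T_*$,
$$
\frac{c}{\sqrt{T_*-t}}\le\eta(t,0)\le\|\eta(t)\|_{L^\infty}\le\frac{c^{-1}}{\sqrt{T_*-t}},\qquad
\|\vu(t)\|_{L^\infty}\ge\frac{c}{(T_*-t)^{1-\beta}} .
$$
\end{theorem}

\begin{corollary}\label{cor}
In three dimensions there is a finite energy weak solution on some $(0,T)\times\Omega$, in the sense of \cite[Definition 2.1]{LZ}, which starts from data as in Theorem \ref{thm-local}, has bounded density, and is not a strong solution on $[0,T]$.
\end{corollary}

\begin{remark}\rm
Our initial density vanishes on open sets. This is allowed in the criteria of \cite{SWZ} and \cite[Theorem 2.6]{LZ}, whereas the planar conditional regularity theorem in \cite{LZ} assumes $\inf\vr_0>0$. We do not decide the three dimensional problem when $\inf\vr_0>0$ or when $\de=0$, and we do not claim that $\TT$ is unbounded.
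\end{remark}

\begin{remark}\rm
Criterion \eqref{crit} is used only to exclude a breakdown before the designed time. Such a breakdown would itself occur with $\vr\le\delta$, so the failure of the density criterion does not depend on \eqref{crit}.
\end{remark}

Let us describe the mechanism. The fluid is placed on infinitely many thin concentric shells. The gaps between them contain only polymer, which acts as a weightless viscous gas and turns an encounter of two shells into a nearly elastic collision. The motion consists of stages of size $\ell_n$ and duration $\theta_n$. In each stage a heavy shell first flies inward and, through viscosity, compresses the whole interior almost uniformly. This raises the polymer pressure. It then catches up with a shell whose mass has been tuned to make it lag. The impact runs through a chain of lighter and lighter shells, gaining speed at each collision, and the last of them starts the next stage.

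The P\'eclet number $\ell_n^2/(\e\theta_n)$ tends to infinity, so diffusion becomes negligible, and the density of the active shells is of order $\theta_n/\ell_n^2$. The energy of a stage is of order $\ell_n^3/\theta_n$, which tends to zero. In two dimensions it would be $\ell_n^2/\theta_n$, so no such cascade is possible there.

Energy cumulation in layered media is an idea of Zababakhin; see \cite{Z,KKR}. The gain of speed in a chain of decreasing masses is the classical Galilean cannon \cite{Ha}. For singularities built scale by scale in incompressible fluids, see \cite{CM}. We also use the effective viscous flux \cite{Hoff} and the time-integrated momentum equation \cite{KS}.

Section \ref{sec-prelim} contains the radial equations and two lemmas. The data are defined in Section \ref{sec-data}. In Section \ref{sec-shells} we follow the shells, assuming that diffusion and the extra stress are negligible, and in Section \ref{sec-eta} we justify this assumption. The masses are tuned in Section \ref{sec-end}.

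\section{Preliminaries}\label{sec-prelim}

By uniqueness, radial data give a radial solution:
$$\vu=u\,{\bf e},\qquad \TT=A\,{\bf e}\otimes{\bf e}+B(\II-{\bf e}\otimes{\bf e}),\qquad {\bf e}=x/r,\quad r=|x| .$$
Then $\Delta\vu=\nabla\Div\vu$. Multiplying $\vr,\eta,\TT$ by constants and renaming $a$ and $k$, we may assume $\mu+\nu=\de=1$. Put $D=u_r+2u/r$ and
$$
\Pi=p(\vr)-A+\int_r^1\frac{2(A-B)}{r'}\md r',\qquad F=D-q(\eta)-\Pi,\qquad\pi(t)=\|\Pi(t)\|_{L^\infty}.
$$
We label a particle by its initial radius $\xi$, or by $X=\xi^3/3$. Let $V=r^3/3$, $J=V_X$ and $\md m=\vr_0\md X$. A dot denotes the time derivative at fixed $X$. The system becomes
\begin{gather}
\dot V=r^2u,\qquad\dot J=DJ,\qquad\vr J=\vr_0,\qquad\vr_0\dot u=r^2F_X,\qquad\dot\eta=-D\eta+\e\Delta\eta,\label{lag}\\
\begin{aligned}
\dot A&=(D-4u/r)A+\e\Delta A-4\e(A-B)/r^2+(k\eta-A)/2\lambda,\\
\dot B&=(2u/r-D)B+\e\Delta B+2\e(A-B)/r^2+(k\eta-B)/2\lambda .
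\end{aligned}\label{AB}
\end{gather}
In particular $F$ is constant in space on every interval where $\vr_0=0$. We set
$$\Sigma=\int_0^tF\md t',\qquad\Gamma(X,t)=\Sigma(X,t)-\Sigma(0,t),\qquad\omega=\log(\eta J/\eta_0),$$
where $\eta_0$ is a positive constant. Integrating \eqref{lag} in time gives
\begin{equation}\label{Sig}
\log J=\Sigma+\int_0^t(q(\eta)+\Pi)\md t',\qquad
\Sigma_X=\vr_0\Big(\frac u{r^2}-\frac{u_0}{\xi^2}+2\int_0^t\frac{u^2}{r^3}\md t'\Big).
\end{equation}
With $\dd^2=\int_0^1D^2\md r$ and $g$ a radial function, we have the elementary inequalities
\begin{equation}\label{rad}
\int_0^1|\nabla\vu|^2\md r\le\dd^2,\qquad u^2\le r\,\dd^2,\qquad\sup r^2g^2\le C\|g\|_{L^2}\|g\|_{W^{1,2}} .
\end{equation}

\begin{lemma}\label{lem-J}
If $|\omega|\le\tau$ up to time $t$, then any two labels satisfy
$$\Big|\log\frac{J(X,t)}{J(X',t)}\Big|\le2\sup_{t'\le t}|\Sigma(X,t')-\Sigma(X',t')|+2\tau+2\int_0^t\pi\md t' .$$
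\end{lemma}
\begin{proof}
While the logarithm exceeds $2\tau$, we have $\eta(X)<\eta(X')$, so the contribution of $q$ in \eqref{Sig} is negative. Integrate from the last time at which it was at most $2\tau$, and then exchange $X$ and $X'$.
\end{proof}

\begin{lemma}\label{lem-stab}
Consider a radial strong solution on $[0,T]$, and radial strong solutions on $[0,T^l]\subset[0,T]$ with the same $\vu_0,\eta_0,\TT_0$. Suppose that $\vr_0^l\le C\vr_0$ and $\vr_0^l\to\vr_0$ uniformly. Suppose also that $J^l$, $1/J^l$, $\eta^l$ are bounded in $L^\infty$ and that $\TT^l$ is bounded in $L^2L^\infty$. Then, comparing particles with the same label,
$$\sup_{t\le T^l}\int\vr_0^l|u^l-u|^2\md X\to0 .$$
\end{lemma}
\begin{proof}
Use three dimensional Lagrangian coordinates, and let $\mathbb F$ be the gradient of the flow map. Its eigenvalues $r/\xi$, $r/\xi$, $J\xi^2/r^2$ are bounded above and below, uniformly in $l$. With $\mathbb B=J\mathbb F^{-1}\mathbb F^{-{\rm T}}$ the equations are $\dot{\mathbb F}=\nabla\vu$ and
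\begin{gather*}
\vr_0\dot\vu=\Div\big(\nabla\vu\,\mathbb B+(\TT-(p+q)\II)\operatorname{cof}\mathbb F\big),\\
J(\dot\eta,\dot\TT)-\e\Div\big(\nabla(\eta,\TT)\mathbb B\big)=Q_{\mathbb F}[\nabla\vu,(\eta,\TT)]+J\,(0,k\eta\II-\TT)/2\lambda,
\end{gather*}
where $Q_{\mathbb F}$ is bilinear and smooth in $\mathbb F$. Denote differences by a prime, test each difference equation by the corresponding difference, and let
$$E=\int\vr_0^l|\vu'|^2+|\mathbb F'|^2+J^l(|\eta'|^2+|\TT'|^2).$$
Differences of coefficients multiply only the fixed solution, whose gradients lie in $L^2L^\infty$ and for which $(\dot\eta,\dot\TT)\in L^2L^6$. The remaining terms are bounded using $|\dot J^l|\le C(|\nabla\vu|+|\nabla\vu'|)$ and the $L^2L^\infty$ bound of $(\eta^l,\TT^l)$. Absorbing the gradients of the differences, we get
$$\dot E\le g^lE+C\|\vr_0'\dot\vu\|_{L^2}^2+C\|\vr_0'\|_{L^2}^2$$
with $g^l$ bounded in $L^1$. Since $\vr_0\dot\vu\in L^2L^2$, dominated convergence and Gronwall's inequality finish the proof.
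\end{proof}

\section{Construction of the initial data}\label{sec-data}

We shall choose, in this order, a large integer $N$, a large constant $M$, a small $\tau>0$ and a small $\theta_0>0$. Until Section \ref{sec-eta}, the constants $C,c$ and those in $O(\cdot)$ and $\asymp$ are absolute, while $\cC$ may depend on $N$. The symbol $o(1)$ denotes a quantity tending to zero as $\tau,\theta_0\to0$ for fixed $N,M$, uniformly in all indices and in the parameter ${\bf x}$ below.

\subsection{One stage}

Set $R=N^{40}$, $z=R^{-4}$, $\kappa=\sqrt3/2$, and
$$\bar v_0=1,\quad\bar v_1=2,\quad\bar v_i=12(5/4)^{i-2}-8\ \ (i\ge2),\qquad\bar d_i=\bar v_{i+1}-\bar v_i .$$
Thus $\bar d_{i+1}\ge\frac54\bar d_i$ and $\frac14\bar v_i\le\bar d_i\le\bar v_i$. Define $K$, $y_*$, $\bar b_i$ and $\beta$ by
$$K^5=\frac{\bar v_N}{z\kappa^{N-1}},\qquad y_*=\frac zK,\qquad\bar b_0=1,\quad\bar b_i=y_*\kappa^{i-1}\ \ (i\ge1),\qquad\bar b_N=K^{-6\beta}.$$
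Then $\bar b_N/\bar v_N=K^{-6}$ and $\log K\asymp N$, so that powers of $K$ dominate powers of $R$. As $N\to\infty$,
$$\beta\to\frac16+\frac56\,\frac{\log(4/3)}{\log(25/12)}=0.493\ldots,$$
and we may assume $0.49<\beta<0.5$. The nominal masses are
\begin{equation}\label{masses}
\bar m_2=Ry_*^2,\qquad\bar m_{i+1}=\bar m_i\,\frac{\bar v_i-\bar d_i}{\bar v_i+\bar d_i}\ \ (2\le i<N),\qquad\bar m_0=\bar m_N\bar v_N/\bar b_N^2 .
\end{equation}
The quotient equals $\frac35(1+O((4/5)^i))$. Hence $\bar m_i\bar v_i\asymp R\bar b_i^2$ for $i\ne1$. The mass $\bar m_1$ will be a parameter.

\subsection{The data}

Let $\theta_n=\theta_0K^{-6n}$ and $\ell_n=\theta_n^\beta$. The shell with index $j=nN+i$, $0\le i<N$, belongs to stage $n$. Its nominal radius, speed, mass and residual speed are
$$b_j=\ell_n\bar b_i,\qquad v_j=\ell_n\theta_n^{-1}\bar v_i,\qquad m_j=\ell_n\theta_n\bar m_i,\qquad d_j=v_{j+1}-v_j .$$
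The first three formulas remain true for $i=N$. We call shell $nN$ the shell $H_n$, and shell $nN+1$ the shell $Y_n$. The masses depend on a parameter ${\bf x}=(x_0,x_1,\dots)\in[-1,1]^{\mathbb N}$ as follows.
\begin{itemize}
\item For $Y_n$, the number $\bar m_1$ is the affine function of $x_{2n}$ increasing from $R^2y_*^2$ to $1$.
\item The nominal mass of $H_{n+1}$ is multiplied by $1+x_{2n+1}/100$.
\end{itemize}
In all cases $m_jv_j\ge cRb_j^2$. The initial radii are
$$\xi_{nN}=K^n\ell_n,\qquad\xi_{nN+i}=z\kappa^{i-1}K^n\ell_n\quad(1\le i\le N).$$
Let $\cS_j$ be the set of labels with $(1-\tau)\xi_j<\xi<\xi_j$. Let $\cG_j$ be the gap between $\cS_j$ and $\cS_{j+1}$, let $\cG_{-1}$ be the region outside $\cS_0$, and let $\Omega_j=\{\xi\le\xi_j\}$. The labels of stage $n$ are those in $\Omega_{nN}\setminus\Omega_{(n+1)N}$.

Fix $\chi\in C^\infty(\R)$ that is positive on $(0,1)$ and zero elsewhere. We take
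$$\vr_0=\sum_jc_j\,\chi^2\Big(\frac{\xi_j-r}{\tau\xi_j}\Big),\qquad\eta_0^2=\frac{K^{-100}}{\theta_0},\qquad\TT_0=\II,\qquad u_0=-c_*\chi_1(r)(r^{-2}-r).$$
Here $c_j$ is determined by $\int_{\cS_j}\md m=m_j$. The cut-off $\chi_1$ increases smoothly from $0$ to $1$ in the middle third of $\cS_0$, and $c_*$ is such that the mass average of $u_0$ over $\cS_0$ equals $-v_0$.

On stage $n$ we have $\vr_0=O_{N,\tau}(\theta_n^{3/2-2\beta})$ and $\nabla\vr_0=O_{N,\tau}(\theta_n^{5/3-3\beta})$. So $\vr_0\in C^1$, and likewise $\sqrt{\vr_0}\in W^{1,2}$. Since $\nabla\Div\vu_0$ is supported where $\vr_0>0$, condition \eqref{compat} holds.

By \emph{units} $(b,v)$ we mean that length, time, mass and stress are measured in $b$, $b/v$, $b^2/v$ and $v/b$. This leaves the equations for $V,J,u$ in \eqref{lag} unchanged. The units of stage $n$ are $(\ell_n,\ell_n/\theta_n)$, and the units of step $j$ are $(b_{j+1},v_j)$.

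\section{Motion of the shells}\label{sec-shells}

\subsection{A priori assumptions}

Let $r_j=m_j^{-1}\int_{\cS_j}r\md m$, let $F_j$ and $\Sigma_j$ be the values of $F$ and $\Sigma$ on $\cG_j$, and put $\vartheta=K^{-40}$.

We divide the motion into \emph{steps}. Step $j$ begins when step $j-1$ ends, and step $0$ begins at $t=0$. It consists of \emph{flight} $j$, which lasts until $r_j-r_{j+1}=\vartheta b_{j+1}$, and \emph{collision} $j$, which lasts until $r_j-r_{j+1}$ returns to this value. The steps $nN\le j<(n+1)N$ fill the interval $I_n=[t_n,t_{n+1})$. We write $t_n^-$ for the beginning of the collision that ends at $t_n$, with $t_0^-=0$.

The flight of $H_n$ is interrupted if $r_{nN+1}$ reaches $b_{nN+1}/2$. Each stage has two \emph{outcomes}:
$$f_{2n}=\min_{\text{flight }nN}\frac{r_{nN+1}}{b_{nN+1}}-1,\qquad f_{2n+1}=\frac{-\dot r_{(n+1)N}(t_{n+1})}{v_{(n+1)N}}-1 .$$
\emph{We follow the solution only until the first outcome with $|f_k|>1/N$ is produced.} In this section we assume that, on the time interval considered,
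\begin{equation}\label{H}
|\omega|\le\tau,\qquad\|\Pi\|_{L^2}\le\theta_0^{-1/10},\qquad\int_{I_n}\pi^2\md t\le\theta_n^{-2/3}\quad\text{for each }n .
\end{equation}
Time integrals are always restricted to that interval.

\begin{proposition}\label{prop-shells}
Assume \eqref{H}. Then the following statements hold, with constants $\cC$ that may depend on $N$ and $M$.
\begin{itemize}
\item[(i)] Each stage lasts at most $2\theta_n$, and a completed stage lasts at least $\theta_n/2$. During $I_n$, the speed of $H_n$ is at least $v_{nN}/2$. At both ends of collision $j$, $|\dot r_j-\dot r_{j+1}|\ge v_j/2$. In stage units, the accelerations of the shells $nN,\dots,(n+1)N$ are bounded by $\cC$ in $L^2(I_n)$.
\item[(ii)] During $I_n$, we have $\cC^{-1}\le K^{3\min(m,n)}J\le\cC$ on the labels of stage $m$, and $J\asymp1$ on $\cG_{-1}$. On $\Omega_{(n+2)N}$, $J$ varies by a factor at most $1+CR^{-1/2}$.
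\item[(iii)] For all $m$ and $n$,
\begin{gather}
\sup_{t\ge t_m^-}\int_{\Omega_{mN}}u^2\md m+\int_{t\ge t_m^-}\int_{\Omega_{mN}}D^2\md V\md t\le M\frac{\ell_m^3}{\theta_m},\label{loc}\\
\sup_{I_n}\int\frac{u^2}{r^2}\md m+\int_{I_n}\dd^2\md t\le\cC\frac{\ell_n}{\theta_n}.\label{glob}
\end{gather}
\item[(iv)] If $f_k$ is produced and $x_k=\pm1$, then $\pm(-1)^kf_k\ge2/N$.
\end{itemize}
\end{proposition}

The proof occupies the rest of this section. It is a continuity argument, in which we assume the following bounds and improve them.
\begin{itemize}
\item[(B1)] Estimate \eqref{loc} holds, and on each shell $J$ is within a factor $M$ of its values on the adjacent gaps.
\item[(B2)] During step $j$, including its endpoints, $|\Gamma|\le R^{-1/8}$ on all gaps $\cG_i$ with $i>j$.
\item[(B3)] From the beginning of step $j$ on, $0.97d_j\le-\dot r_j\le1.03v_j$. Moreover $-\dot r_j\ge0.97v_j$ during flight $j$, and $-\dot r_j\le1.03d_j$ after collision $j$. During step $j$, except in the flights of the shells $H_n$, $|r_{j+1}/b_{j+1}-1|\le0.01$.
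\end{itemize}
By (B3) the stages last at most $2\theta_n$, so \eqref{H} gives
\begin{equation}\label{pi}
\int\pi\md t\le C\theta_0^{1/6}.
\end{equation}

\subsection{Equations for the shells}

By Lemma \ref{lem-J}, $J$ is constant on each gap up to a factor $1+o(1)$. By (B2), it varies by a factor $1+O(R^{-1/8})$ over all the gaps inside shell $j+1$ during step $j$. The shells are thin by (B1). Therefore
\begin{equation}\label{hom}
r_i/r_{i'}=(\xi_i/\xi_{i'})\,(1+O(R^{-1/8}))\qquad(i,i'>j),
\end{equation}
and on those gaps $q(\eta)\le CK^{-94}$ in stage units.

After collision $j$, (B3) shows that shell $j$ moves with at most $0.85$ times the speed of shell $j+1$. Hence $r_j-r_{j+1}$ increases at a rate at least $cv_j$, and $r_j\ge b_{j+1}/10$ from then on.

Consider a shell of stage $m$ or $m+1$ for $t\ge t_m^-$, in the units of stage $m$. As long as the adjacent gaps have width at least $1/\cC$, it has thickness $o(1)$. By \eqref{loc} and the Cauchy--Schwarz inequality, $\sup_{\cS_j}|u-\dot r_j|=o(1)$ in $L^2_t$. By \eqref{H} and $\beta<1/2$, $\Pi=o(1)$ in $L^2_{t,x}$. We integrate $\vr_0\dot u=r^2F_X$ by parts over $\cS_j$, and we average $F=D-q-\Pi$ over $\cG_j$. This gives
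\begin{equation}\label{ode}
\begin{aligned}
m_j\ddot r_j&=r_j^2(F_{j-1}-F_j)+o(1),\\
F_j&=\frac{\md}{\md t}\log(r_j^3-r_{j+1}^3)-\frac{\gamma_j}{(r_j^3-r_{j+1}^3)^2}+o(1),
\end{aligned}
\end{equation}
with errors in $L^2_t$ and $\gamma_j=\eta_0^2(\xi_j^3-\xi_{j+1}^3)^2$. From the definitions,
\begin{equation}\label{gam}
K^{-101}\le\gamma_j\le K^{-94}\qquad\text{in the units of step }j .
\end{equation}
On the large gap $\cG_{-1}$ we simply have $F_{-1}=O(K^{-100})+o(1)$ in the units of stage $0$.

Suppose that $r_j-r_{j+1}\ge\vartheta b_{j+1}$ is monotone on some interval, with rate at least $cv_j$. By \eqref{gam}, the term containing $\gamma_j$ then has time integral at most $CK^{-94}/\vartheta\le K^{-50}$. Also $|\log(r_j^3-r_{j+1}^3)|\le CN$ in step units. An integration by parts shows that, for a monotone function $r(t)$ with $0\le r\le b$,
\begin{equation}\label{imp}
\Big|\int r^2F_j\md t\Big|\le CNb^2 .
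\end{equation}
If $r_j^3-r_{j+1}^3$ is monotone, then also $\int|F_j|\md t\le CN$. Monotonicity of the width is not needed for \eqref{imp} while the width is comparable to $b_j$. Since $m_jv_j\ge cRb_j^2$, we obtain the following.
\begin{equation}\label{coast}
\parbox{0.85\textwidth}{The velocity of shell $j$ changes by $O(N/R)v_j$ during flight $j$, and by $O(N/R)v_j$ during the whole time after collision $j$.}
\end{equation}
For the flight this requires $|\dot r_{j+1}|\le v_j/2$ whenever the gap is narrow. We add this bound to our assumptions; it is improved in Sections \ref{sec-comp} and \ref{sec-chain}.

\subsection{Weighted energy estimates}

Let $s=59/20$. On $\Omega_k$ put
$$W=(\xi_k/\xi)^s,\qquad E_k=\int_{\Omega_k}u^2W\md m,\qquad\cD_k=\int_{\Omega_k}D^2W\md V .$$
We call a function of time \emph{negligible} if its $L^1$ norm is $O(K^{-50})$ in the stage or step units in use. Since $W$ decreases and $r^2u=\int_0^VD\md V'$,
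\begin{equation}\label{pt}
u^2W\le\cD_k/r,\qquad\text{and hence}\qquad E_k\le\cD_k\int_{\Omega_k}r^{-1}\md m .
\end{equation}

\begin{lemma}\label{lem-W}
During step $j$, let $k\in\{j+1,j+2\}$. Up to negligible terms,
\begin{align}
\dot E_k+c\cD_k&\le Cr_k^2|F_{k-1}|(E_k/m_k)^{1/2},\label{Wa}\\
\dot E_k+c\cD_k&\le Cr_k^3(\dot r_{k-1}/r_{k-1})^2\qquad\text{if }r_k\le0.9\,r_{k-1}.\label{Wb}
\end{align}
\end{lemma}
\begin{proof}
Let $\varphi=r^2u$ and $\alpha=s/3$, so that $\varphi_X=DJ$. Let $\varphi_k$ be the value of $\varphi$ at $\xi_k$. Testing the momentum equation by $uW$ gives
$$\tfrac12\dot E_k+\cD_k=F_{k-1}\varphi_k+\alpha\int D\frac\varphi XW\md X+\int(q+\Pi)\Big(DJ-\alpha\frac\varphi X\Big)W\md X .$$
In terms of $D\sqrt{JW}\in L^2(\md X)$, the first integral is the quadratic form with kernel
$$\Big(\frac{J(X')}{J(X)}\Big)^{1/2}\frac1X\Big(\frac{X'}X\Big)^{\alpha/2},\qquad X'<X .$$
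We apply Schur's test with $X^{-1/2}$. When both labels lie in gaps, the norm is at most $(1+CR^{-1/8})\,2/(1+\alpha)$. The shells fill a fraction $O(\tau)$ of each dyadic interval, so the rest of the kernel has norm $O(M\tau^{1/2})$. Since $2\alpha/(1+\alpha)=118/119$, this term is absorbed by $\cD_k$. In the same way the last integral is at most $C(r_k^3\cD_k)^{1/2}(K^{-94}+\pi)$. Thus $\dot E_k+c\cD_k\le2F_{k-1}\varphi_k$, up to a negligible term.

Now $\varphi_k=r_k^2\dot r_k+o(1)$ in $L^2_t$ and $m_k\dot r_k^2\le E_k$, which gives \eqref{Wa}. For \eqref{Wb}, write $F_{k-1}$ as $(\varphi'-\varphi_k)/|\cG_{k-1}|$ minus the mean of $q+\Pi$. Here $|\cG_{k-1}|\asymp r_{k-1}^3$ is the current $V$-measure of the gap, and $\varphi'$ is the value of $\varphi$ at its outer edge. Drop the term $-\varphi_k^2$, and use \eqref{gam} and $\varphi_k^2\le Cr_k^3\cD_k$.
\end{proof}

\subsection{The compression phase}\label{sec-comp}

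We study the flight of $H_n$ in stage units, with time measured from $t_n$. Write $h$ and $y$ for the radii of $H_n$ and $Y_n$, and use the subscripts $H,Y,2$ for the indices $nN$, $nN+1$, $nN+2$. We start from
\begin{equation}\label{entry}
h=1+O(1/N),\qquad\dot h=-1+O(1/N),\qquad E_Y\le z^3 .
\end{equation}
This holds for $n=0$, and it will be recovered in Section \ref{sec-chain} for the next stage. By (B2) in the preceding step, we also have initially $y=zh(1+O(R^{-1/8}))$ and $\Sigma_H-\Sigma_Y=O(R^{-1/8})$. Throughout the flight $y\ge y_*/2$, and $\dot h=-1+O(1/N)$ by \eqref{coast}.

By \eqref{hom} and Section \ref{sec-data},
\begin{equation}\label{msum}
\int_{\Omega_2}r^{-2}\md m\le Cm_2/y^2 .
\end{equation}
Indeed, relative to $m_2/y^2$, shell $nN+i$ contributes $O(1/\bar v_i)$, the shell $Y_{n+1}$ contributes $O(R^8/\bar v_N)$, and the remaining terms decrease geometrically. So \eqref{pt} gives $E_Y\le Cm_Y\cD_Y/y$ and $E_2\le Cm_2\cD_2/y$.

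\begin{lemma}\label{lem-comp}
There is an absolute constant $t^\flat>0$ such that during the flight:
\begin{itemize}
\item[(a)] $y(t)\le(1+CR^{-1/8})\,y(t')$ for $t'\le t$, and $|\dot y|\le CNz$ for $t\ge t^\flat$;
\item[(b)] $E_2\le Cm_2N^2z^2$ for $t\ge2t^\flat$, and
$$\sup\frac{m_2E_2}{y^4}\le R^{-1},\qquad\int\frac{m_2\cD_2}{y^4}\md t\le R^{-1/2};$$
\item[(c)] $f_{2n}=-1/2$ if $x_{2n}=-1$, and $f_{2n}\ge1$ if $x_{2n}=1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $t^\sharp$ be the first time, if any, at which $y=2zh$. Before $t^\sharp$, \eqref{Wb} gives $\dot E_Y+c\cD_Y\le Cyz^2$ up to a negligible term. So $E_Y+\int\cD_Y\le Cz^3$ as long as $y\le2z$. By \eqref{pt}, $y\dot y^2\le C\cD_Y$, so $|y-y(0)|\le Cz\sqrt t$. Hence, for a small absolute $t^\flat$, we have $y\asymp z$ and $y<2zh$ on $[0,2t^\flat]$. Using $E_Y\le Cm_Y\cD_Y/y$ we find, on $[t^\flat,t^\sharp]$,
\begin{equation}\label{ydot}
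m_Y\dot y^2\le E_Y\le Cm_Yz^2+Cz^3e^{-cz/m_Y}+CK^{-50}\le Cm_Yz^2 .
\end{equation}

Next we compute $\Sigma_H-\Sigma_Y$ in two ways: from \eqref{Sig}, and from \eqref{ode} and \eqref{hom}. The result is
\begin{equation}\label{star}
\frac{m_Y\dot y}{y^2}+Q=\log\frac{z^3(h^3-y^3)}{y^3}+O(R^{-1/8}).
\end{equation}
Here $Q\ge0$ is the integral of $2u^2r^{-3}\md m$ over $\cS_Y$ and over all earlier times, so that $\dot Q\ge m_Y\dot y^2/y^3$.

Suppose that $y$ exceeds its past minimum by a factor $1+C_1R^{-1/8}$ for the first time. Then $\dot y\ge0$ at that time. If the minimum was attained at a positive time, then $\dot y=0$ there, so the left side of \eqref{star} has not decreased since. If it was attained at time $0$, the left side is now nonnegative, while the right side was $O(R^{-1/8})$. But the logarithm has decreased by at least $C_1R^{-1/8}$. For large $C_1$ both cases are impossible. This proves the first part of (a).

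At $t^\sharp$, \eqref{star} gives $m_Y|\dot y|\ge y^2$. Thus, by \eqref{ydot},
\begin{equation}\label{lag2}
y(t^\sharp)^2\le Cm_Yz .
\end{equation}
After $t^\sharp$ we use \eqref{Wa} and $\int|F_H|\le CN$ to get
$$(E_Y/m_Y)^{1/2}\le Cz+CNy(t^\sharp)^2/m_Y\le CNz .$$
This completes (a).

On $[0,2t^\flat]$ we have $E_2+\int\cD_2\le Cz^3$. Since $m_2/z=Rz/K^2$, this interval contributes less than $K^{-1}$ to the two quantities in (b). By \eqref{Wb}, up to a negligible term,
\begin{equation}\label{E2}
\dot E_2+c\cD_2\le Cy\dot y^2 .
\end{equation}
Together with (a) and $E_2\le Cm_2\cD_2/y$, this gives $E_2\le Cm_2N^2z^2$ for $t\ge2t^\flat$, as in \eqref{ydot}. Since $m_2\le4Ry^2$, the first bound in (b) follows. For the second, multiply \eqref{E2} by $m_2y^{-4}$ on $t\ge2t^\flat$. The term coming from the derivative of $y^{-4}$ is absorbed, because $E_2|\dot y|/y\le CNRz\,\cD_2$. By \eqref{star} and $m_Y\ge Rm_2$, the right side contributes at most
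$$Cm_2\int\frac{\dot y^2}{y^3}\md t\le C\frac{m_2}{m_Y}Q\le C\Big(\frac NR+NRz\Big).$$
This proves (b).

If $x_{2n}=-1$, then $m_Yz=R^{-2}y_*^2$, so \eqref{lag2} is impossible. Thus $y<2zh$ throughout, and the flight is interrupted at $y=y_*/2$. If $x_{2n}=1$, then $m_Y=1$, and \eqref{Wa} gives $|\dot y|\le Cz^{3/2}$ from the start. Hence $y\ge z/2$. This proves (c).
\end{proof}

If we continue beyond this flight, then $|f_{2n}|\le1/N$. By (a) and \eqref{hom}, at the end of the flight $y=y_*(1+O(1/N))$, and
\begin{equation}\label{Jn}
J=K^{-3(n+1)}(1+O(1/N))\qquad\text{on all gaps inside }Y_n .
\end{equation}

\subsection{The chain of collisions}\label{sec-chain}

We now work in the units of step $j$. Let $\hat E$ and $\hat\cD$ denote $E_{j+1}$ and $\cD_{j+1}$ during flight $j$. During collision $j$, let them denote the same integrals restricted to $\Omega_{j+2}$. We claim that in every collision, and in every flight other than those of the shells $H_n$,
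\begin{equation}\label{ahead}
\sup\hat E+\int\hat\cD\md t\le CN^2/R .
\end{equation}

By Lemma \ref{lem-comp}(b), the bound for $\hat E$ holds when the collision of $H_n$ begins. In a flight, \eqref{Wa}, $m_{j+1}\asymp R$ and $\int|F_j|\le CN$ show that $\hat E^{1/2}$ increases by at most $CNR^{-1/2}$. In a collision we apply \eqref{Wb} with $k=j+2$. As long as the collision has lasted less than $\vartheta^{1/2}$ and the speeds are at most $10$, $\hat E$ increases by at most $C\vartheta^{1/2}$. Passing to the weight and the units of the next step of the same stage multiplies $\hat E$ by at most $\kappa^{s-2}v_j/v_{j+1}\le4/5$. This proves \eqref{ahead} by induction, the bound for $\hat\cD$ coming from the same inequalities. It follows that
\begin{equation}\label{slow}
\dot r_{j+1}=O(N/R)\ \text{ in the flight},\qquad\int|F_{j+1}|\md t\le C\vartheta^{1/4}\ \text{ in the collision}.
\end{equation}

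\begin{lemma}\label{lem-coll}
Suppose that $\dot r_j=-w$, with $w=1+O(1/N)$, and $\dot r_{j+1}=O(N/R)$ when collision $j$ begins. Then the collision lasts at most $C\vartheta$, and $r_j-r_{j+1}\ge K^{-105}$ throughout. At its end, up to errors $O(N/R)$,
$$-\dot r_j=\frac{m_j-m_{j+1}}{m_j+m_{j+1}}\,w,\qquad-\dot r_{j+1}=\frac{2m_j}{m_j+m_{j+1}}\,w .$$
During the collision both velocities are monotone up to $O(N/R)$.
\end{lemma}
\begin{proof}
Let $\zeta=r_j-r_{j+1}$. We argue under the conditions that the duration is less than $\vartheta^{1/2}$, the speeds are at most $10$, and $\zeta\ge K^{-110}$; all three will be improved. The radii are then constant up to $O(\vartheta^{1/2})$. In \eqref{ode}, the logarithmic part of $F_j$ changes the two velocities by $O(N/R)$. So do $F_{j-1}$ and $F_{j+1}$, by \eqref{imp} and \eqref{slow}. Therefore $\dot\zeta=P+O(N/R)$, where $P=-w$ initially and
$$\dot P=\Big(\frac{r_j^2}{m_j}+\frac{r_{j+1}^2}{m_{j+1}}\Big)\frac{\gamma_j}{(r_j^3-r_{j+1}^3)^2}=(1+O(\vartheta^{1/2}))\frac{\gamma'}{\zeta^2}>0 .$$
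The constant $\gamma'$ lies in $[K^{-105},K^{-94}]$, by \eqref{gam} and $cR\le\min(m_j,m_{j+1})\le K^3$. The derivative of $P^2/2+\gamma'/\zeta$ is $O(N/R)\dot P$. Hence
$$P^2/2+\gamma'/\zeta=w^2/2+O(N/R).$$
This gives $\zeta\ge\gamma'$ and $|P|\le w+O(N/R)$. While $|P|\le1/2$, we have $\gamma'/\zeta\ge1/4$, and so $\dot P\ge1/(5\vartheta)$. Otherwise $|\dot\zeta|\ge1/3$, with the sign of the increasing function $P$. So the collision ends within time $C\vartheta$, with $P=w+O(N/R)$. Finally, the increment of $P$ is shared by the two shells in inverse proportion to their masses, up to $O(N/R)$.
\end{proof}

For $H_n$ and $Y_n$ the ratio $m_{j+1}/m_j$ is $O(1/R)$. For the other shells the nominal ratio is given by \eqref{masses}. In both cases Lemma \ref{lem-coll} turns the speed $v_j$ into the speeds $d_j$ and $v_{j+1}$, up to relative errors $O(N/R)$. Together with \eqref{coast}, the relative error accumulated in one stage is $O(1/N)+O(N^2/R)=O(1/N)$.

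The only exception is the last collision of the stage. There the mass ratio is $\frac35(1+x_{2n+1}/100)+O(1/N)$, which changes the outgoing speeds by less than two per cent. This improves the bounds on speeds in (B3). It also gives $\mp f_{2n+1}\ge c$ when $x_{2n+1}=\pm1$. Finally, $\xi_{Y_{n+1}}=z\,\xi_{H_{n+1}}$, so \eqref{ahead} gives $E_Y\le Cz^sN^2/R\le z^3$ in the units of the next stage.

\subsection{Estimates for the distortion}

We improve (B2). In step $j$, call $\Omega_{j+2}$ the \emph{inner ball} during a collision or a flight of some $H_n$, and call $\Omega_{j+1}$ the inner ball during any other flight. For a label in this ball let $\sigma=\xi/\xi_{j+1}$. Since $u_0=0$ there, \eqref{Sig} gives
$$\Gamma(X,t)=\int_0^X\frac u{r^2}\md m+2\int_0^t\int_0^X\frac{u^2}{r^3}\md m\md t' .$$
Let $E,\cD,W$ be the energy, dissipation and weight used above on the inner ball, and let $\mathfrak m=\int_0^Xr^{-4}W^{-1}\md m$. By the Cauchy--Schwarz inequality and \eqref{pt},
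$$\Big|\int_0^X\frac u{r^2}\md m\Big|\le(E\,\mathfrak m)^{1/2},\qquad\int_0^X\frac{u^2}{r^3}\md m\le\cD\,\mathfrak m .$$

In a flight of $H_n$, \eqref{msum} gives $\mathfrak m\le C\sigma^{s-2}m_2y^{-4}$. By Lemma \ref{lem-comp}(b), the first term in $\Gamma$ and the increment of the second are then at most $CR^{-1/2}\sigma^{(s-2)/2}$. At all other times, the computation leading to \eqref{msum} gives $\int r^{-2}\md m\le CR^8$ over the inner ball in step units, the largest term being due to $Y_{n+1}$. So $\mathfrak m\le CR^8\sigma^{s-2}$, and \eqref{ahead} applies.

For a fixed label, $\sigma$ grows by a factor at least $1/\kappa$ from one step to the next. In particular $\sigma>R^{-10}$ in at most $C\log R\le N$ steps. Summing over all past steps, we obtain
\begin{equation}\label{deep}
|\Gamma|\le CR^{-3/4}\ \text{ where }\sigma\le R^{-10},\qquad|\Gamma|\le CNR^8\ \text{ on the whole inner ball}.
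\end{equation}

It remains to treat the gaps $\cG_i$, $i>j$, whose outer edge has $\sigma>R^{-10}$. In a flight of $H_n$, $\Gamma$ changes on them by $O(R^{-1/2})$, as just shown. At other times we average $F_i$ over the gap and use \eqref{ahead} and \eqref{slow}. In each step this gives
\begin{equation}\label{shallow}
\int|F_i|\md t\le CNR^{-1/2}\sigma^{(s-3)/2}+C\vartheta^{1/4}\le CNR^{-1/4}.
\end{equation}
The innermost of these gaps has an inner edge with $\sigma\le R^{-10}$, so \eqref{deep} holds on it. Hence $\Sigma(0,\cdot)$ also changes by $O(NR^{-1/4})$, and so does $\Gamma$ on all these gaps. Summing over at most $N$ steps, we get $|\Gamma|\le CN^2R^{-1/4}\le\frac12R^{-1/8}$. This improves (B2).

By \eqref{Sig} and Lemma \ref{lem-J}, the same bounds show that \eqref{Jn} persists on the gaps $\cG_i$, $i>j$, until $t_{n+1}$. So $r_{j+1}=b_{j+1}(1+O(1/N))$ in these steps. This improves the last part of (B3). If $|f_{2n+1}|\le1/N$, we have also recovered \eqref{entry} for stage $n+1$.

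\subsection{End of the proof of Proposition \ref{prop-shells}}

We improve (B1). In this paragraph $\cC$ is independent of $M$. We have shown that the bounds for $J$ in (ii) hold on all gaps. For $m\ge1$ and $t\ge t_m^-$, in the units of stage $m$,
$$\frac12\frac{\md}{\md t}\int_{\Omega_{mN}}u^2\md m+\int_{\Omega_{mN}}D^2\md V=F_{mN-1}\,\varphi_{mN}+\int_{\Omega_{mN}}(q+\Pi)D\md V .$$
The initial energy is at most $\cC$, by \eqref{ahead}. By \eqref{ode}, $\|F_{mN-1}\|_{L^2_t}\le\cC$, and $|\varphi_{mN}|\le C\|D\|_{L^2(\Omega_{mN})}$. In the original units, the gaps contribute at most
$$\cC\sum_{n\ge m}\ell_n^3/\theta_n\le\cC\ell_m^3/\theta_m$$
to $\iint q^2\md V\md t$. The contributions of the shells and of $\Pi$ are smaller by a factor $o(1)$. Thus \eqref{loc} holds with $\cC$ in place of $M$.

For $m=0$ we use the same identity on all of $\Omega$. With $G(\eta)=\eta^2+kL\eta\log\eta$, equation \eqref{e3} gives $\int qD\le-\frac{\md}{\md t}\int G(\eta)$. By Jensen's inequality, $\int G(\eta)\ge\int G(\eta_0)$. So \eqref{loc} holds with $\cC$ for $m=0$, even with $\Omega$ in place of $\Omega_0$.

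The oscillation of $\Sigma$ on a shell of stage $m$ is at most $\cC$. This follows from \eqref{deep} before $t_m^-$, and from \eqref{Sig} and the improved \eqref{loc} afterwards. Lemma \ref{lem-J} now bounds $J$ on the shells by constants independent of $M$. Choosing $M$ large improves (B1).

The continuity argument is closed. Statements (i) and (iv) were obtained along the way, the bound on accelerations coming from \eqref{ode}. The last part of (ii) follows from \eqref{deep} and Lemma \ref{lem-J}. For \eqref{glob}, we use Lemma \ref{lem-comp}(b) and \eqref{ahead} on the inner ball, recalling that $s>2$. Outside the inner ball we use \eqref{loc} and $r\ge\ell_m/\cC$ on the labels of stage $m\le n$, with $r\ge\ell_n/\cC$ on the remaining labels and $r\ge\ell_0/\cC$ on $\cG_{-1}$. The sum $\sum_{m\le n}\ell_m/\theta_m$ is dominated by its last term. \qed

\section{Estimates for $\eta$ and $\TT$}\label{sec-eta}

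We now show that \eqref{H} can be improved. In this section $\cC$ may depend on $N,M,\tau$ and on the coefficients of the system, but not on $\theta_0$, $n$ or ${\bf x}$.

Put $\varsigma=(1-2\beta)/3$ and $\delta_n=\theta_n^{\varsigma/2}$. Along each particle define $Z^\pm$ by
\begin{equation}\label{Z}
\dot Z^\pm=-F-q(e^{Z^\pm})\pm\pi,\qquad Z^\pm(0)=\log\eta_0,
\end{equation}
with an additional jump $\pm\delta_n$ at each time $t_{n+1}$. We add to \eqref{H} the assumption
\begin{equation}\label{HZ}
|Z^\pm+\log(J/\eta_0)|\le\tau .
\end{equation}
By Proposition \ref{prop-shells}(ii), during $I_n$ we have
\begin{equation}\label{rho}
1\le\eta,\,e^{Z^\pm}\le\cC\theta_n^{-1/2},\qquad\vr\le\cC\theta_m^{1-2\beta}\ \text{ on the labels of stage }m .
\end{equation}

\subsection{The polymer number density}

\begin{lemma}\label{lem-Lip}
Let $\Lambda(t)=\max_\pm\|\partial_rZ^\pm(t)\|_{L^\infty}$. Then
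$$\int_{I_n}\Lambda^2\md t\le\cC(n+1)^2\theta_n^{1-2\beta},\qquad\sup_{I_n}\int_0^1|\partial_rZ^\pm|^2+|\partial_r\eta|^2\md r\le\cC\theta_n^{-2}.$$
\end{lemma}
\begin{proof}
By \eqref{Z}, $(Z+\Sigma)_X$ has time derivative $-c_ZZ_X$, where $c_Z=e^Zq'(e^Z)\ge0$. Hence
$$|Z_X|\le|\Sigma_X|+\int_0^tc_Z|\Sigma_X|\md t' .$$
This vanishes on the gaps. On a shell of stage $m$ we have $X\vr_0\le\cC\ell_m\theta_m$ and $\int_0^tc_Z\le\cC(n+1)$. So \eqref{Sig} gives
$$|\partial_rZ|\le\vr|u|+\cC(n+1)\frac{\ell_m\theta_m}r\Big(\frac{|u_0|}{\xi^2}+\int_0^t\frac{u^2}{r^3}+c_Z\frac{|u|}{r^2}\md t'\Big).$$
A stage $n'\le\min(m,n)$ contributes at most $\cC r^{-2}\ell_{n'}/\theta_{n'}$ to the integral, by \eqref{rad} and \eqref{glob}. Here $r$ is comparable to $\ell_mK^{m-n'}$, so these bounds increase geometrically in $n'$. The stages after $m$ contribute at most $\cC/(\ell_m\theta_m)$ in total, by \eqref{loc}. It follows that
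$$|\partial_rZ|\le\vr|u|+\cC(n+1)/\ell_n .$$

For $m\ge n$ we have $\vr^2u^2\le\cC\theta_n^2\ell_n^{-3}\dd^2$, whose integral over $I_n$ is at most $\cC\theta_n/\ell_n^2$. For $m<n$ we work in the units of stage $m$. Since $\sqrt{\vr_0}$ is Lipschitz on each shell and vanishes at its ends, integrating $\partial_X(\vr_0u^2)$ gives
$$\sup\vr^2u^2\le\cC\Big(\int_{\Omega_{mN}}u^2\md m\Big)^{1/2}\|D\|_{L^2(\Omega_{mN})}.$$
By \eqref{loc}, the integral of this over $I_n$ is at most $\cC\ell_m^{-2}(\theta_m\theta_n)^{1/2}$ in the original units. The sum over $m<n$ is at most $\cC\theta_n^{1-2\beta}$, because $\beta>1/4$. This proves the bound for $\Lambda$. The $L^2$ bound for $\partial_rZ$ follows from $\int\vr u^2\md r=\int u^2r^{-2}\md m$ and \eqref{glob}.

Finally, test \eqref{e3} by $-\eta_{rr}$ with respect to $\md r$. Since $\eta_r$ vanishes at both ends,
$$\frac12\frac{\md}{\md t}\int\eta_r^2\md r+\e\int\eta_{rr}^2+\frac{\eta_r^2}{r^2}\md r=\int D\eta\,\eta_{rr}-\frac12u_r\eta_r^2\md r .$$
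We have $\|\eta_r\|_{L^4}^2\le3\|\eta\|_{L^\infty}\|\eta_{rr}\|_{L^2}$ on $(0,1)$. So the right side is at most $C\dd\|\eta\|_{L^\infty}\|\eta_{rr}\|_{L^2}$, and \eqref{glob} and \eqref{rho} conclude the proof.
\end{proof}

\begin{proposition}\label{prop-eta}
During $I_n$ we have $Z^--\delta_n\le\log\eta\le Z^++\delta_n$. Moreover, the left sides of \eqref{HZ} and of the first inequality in \eqref{H} are at most $\tau/2$.
\end{proposition}
\begin{proof}
By induction and the definition of the jumps, $Z^-\le\log\eta\le Z^+$ at time $t_n$. Fix a sign. Let $Z=Z^\pm$, $\psi=\eta e^{-Z}$ and $P=\pm\theta_n^{-\varsigma}$. Define
$$\Phi(\psi)=\psi^P-1-P(\psi-1)\ \text{ if }\psi^P>1,\qquad\Phi(\psi)=0\ \text{ otherwise}.$$
By \eqref{Z},
\begin{equation}\label{g}
D+\dot Z=q(\eta)-q(e^Z)+\Pi\pm\pi .
\end{equation}
A direct computation gives
$$\frac{\md}{\md t}\int e^Z\Phi\md x=\int(D+\dot Z)e^Z(\Phi-\psi\Phi')\md x-\e\int e^Z\Phi''\,\nabla\psi\cdot(\nabla\psi+\psi\nabla Z)\md x .$$
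Where $\psi^P>1$, we have $\Phi-\psi\Phi'=(1-P)(\psi^P-1)$, and $D+\dot Z$ has the sign of $P$. So the first integral is nonpositive. The second term is at most
$$\e P^2\Lambda^2\int e^Z(\Phi+1+|P|)\md x,$$
since $|\psi-1|\le1$ by \eqref{H} and \eqref{HZ}. By Lemma \ref{lem-Lip}, $\e P^2\int_{I_n}\Lambda^2\le1$ for small $\theta_0$. Gronwall's inequality gives $\int e^Z\Phi\md x\le\theta_n^{-1}$.

Suppose that $\pm\log\psi\ge\delta_n$ at some point. Lemma \ref{lem-Lip} bounds the $C^{1/2}$ norm of $\log\psi$ by $\cC\theta_n^{-1}$. So $\pm\log\psi\ge\delta_n/2$ on a set of volume at least $\theta_n^{10}$. On this set $\Phi\ge\frac12\exp(\frac12\theta_n^{-\varsigma/2})$, which is a contradiction for small $\theta_0$. This proves the first claim.

Inserting it in \eqref{g}, we get
\begin{equation}\label{sign}
\pm(D+\dot Z^\pm)\le C\delta_nq(\eta)+2\pi\le\cC\delta_n/\theta_n+2\pi\qquad\text{on }I_n .
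\end{equation}
Since $D$ is the time derivative of $\log J$, integration and \eqref{pi} give
$$\pm\big(Z^\pm+\log(J/\eta_0)\big)\le\cC\delta_0+C\theta_0^{1/6}.$$
Combined with the first claim, this bounds $\omega$ and $Z^\pm+\log(J/\eta_0)$ from both sides by $\cC\delta_0+C\theta_0^{1/6}\le\tau/2$.
\end{proof}

\subsection{The extra stress}

\begin{proposition}\label{prop-T}
The norms of $\TT$ in $L^\infty L^2\cap L^2W^{1,2}$ and of $\Pi$ in $L^\infty L^2$ are at most $\cC$. Moreover,
$$\int_{I_n}\pi^2+\|\TT\|_{L^\infty}^2\md t\le\cC\theta_n^{2\beta-3/2}.$$
\end{proposition}
\begin{proof}
We use weights that compensate for the stretching terms in \eqref{AB}:
$$W_A=(e^{Z^+}/\eta_0)^3(r/\xi)^8,\qquad W_B=(e^{Z^-}/\eta_0)^{-1}(r/\xi)^{-4}.$$
During $I_n$ they lie between $\cC^{-1}$ and $\cC K^n$. Let $\tilde A=A\sqrt{W_A}$, $\tilde B=B\sqrt{W_B}$ and $\mathcal E=\int\tilde A^2+2\tilde B^2\md x$.

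In $\dot{\mathcal E}$, the transport and stretching terms multiply $\tilde A^2$ by $3(D+\dot Z^+)$ and $\tilde B^2$ by $-(D+\dot Z^-)$. Both factors are bounded above by \eqref{sign}. For the diffusion terms we use
\begin{gather*}
\int W_AA\Delta A=-\int|\nabla\tilde A|^2+\frac14\int\tilde A^2|\nabla\log W_A|^2,\\
(A-B)(W_AA-W_BB)\ge-(\upsilon+\upsilon^{-1}-2)|\tilde A\tilde B|,\qquad\upsilon^2=W_A/W_B,
\end{gather*}
and the analogous identity for $B$. Let $j_*=r^3/(\xi^3J)$, which is the mean of $J$ over $[0,X]$ divided by $J(X)$. Then $\partial_r\log(r/\xi)=(1-j_*)/r$ and $\upsilon=j_*^2e^{O(\tau)}$.

By Proposition \ref{prop-shells}(ii), $|j_*-1|\le CR^{-1/2}$ on $\Omega_{(n+2)N}$. Elsewhere $r\ge\ell_n/\cC$ and $j_*^{\pm1}\le\cC$. The error terms are therefore bounded by $\e(\tilde A^2+\tilde B^2)$ times
$$C\Lambda^2+\cC\ell_n^{-2}+C(R^{-1/2}+\tau)^2r^{-2}.$$
The last of these terms is absorbed by Hardy's inequality. The source $k\eta$ contributes at most $\cC\theta_n^{-1/2}K^{n/2}\mathcal E^{1/2}$. Altogether, on $I_n$,
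$$\dot{\mathcal E}+c\e\int|\nabla\tilde A|^2+|\nabla\tilde B|^2\le\cC\Big(\frac{\delta_n}{\theta_n}+\pi+\Lambda^2+\ell_n^{-2}\Big)\mathcal E+\cC\theta_n^{-7/12}\mathcal E^{1/2}.$$
The time integrals of the coefficients are summable in $n$. The jumps multiply $\mathcal E$ by at most $e^{3\delta_n}$. This proves the first bound for $\TT$. The bound for $\Pi$ follows from Hardy's inequality and $\vr\le1$.

Next test \eqref{e4} by $-\Delta\TT$, and integrate the transport term by parts. By \eqref{rad} and $\|\TT\|_{W^{1,2}}^2\le\cC\|\TT\|_{W^{2,2}}$,
\begin{align*}
\int|\nabla\vu||\nabla\TT|^2&\le C\dd\|\TT\|_{W^{1,2}}^{3/2}\|\TT\|_{W^{2,2}}^{1/2}\le\cC\dd\|\TT\|_{W^{1,2}}^{1/2}\|\TT\|_{W^{2,2}},\\
\int|\nabla\vu|^2|\TT|^2&\le\cC\dd^2\|\TT\|_{W^{1,2}}.
\end{align*}
Hence
$$\frac{\md}{\md t}\|\nabla\TT\|_{L^2}^2+c\e\|\TT\|_{W^{2,2}}^2\le\cC\dd^2\|\TT\|_{W^{1,2}}+\cC\theta_n^{-1}.$$
This inequality is sublinear. So \eqref{glob} gives
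$$\sup_{I_n}\|\TT\|_{W^{1,2}}^2+\int_{I_n}\|\TT\|_{W^{2,2}}^2\md t\le\cC\theta_n^{2\beta-2}.$$
Finally, $|A-B|/r\le C|\nabla\TT|$. Splitting the radial integral at the optimal radius gives $\int_0^1|\nabla\TT|\md r\le C\|\nabla\TT\|_{L^2}^{1/2}\|\nabla\TT\|_{L^6}^{1/2}$. Thus
$$\pi^2+\|\TT\|_{L^\infty}^2\le\cC\big(1+\|\TT\|_{W^{1,2}}\|\TT\|_{W^{2,2}}\big),$$
and the Cauchy--Schwarz inequality in time finishes the proof.
\end{proof}

Since $2\beta-3/2>-2/3$, Propositions \ref{prop-eta} and \ref{prop-T} improve \eqref{H} and \eqref{HZ} when $\theta_0$ is small. These assumptions hold initially. By continuity, all the estimates of Sections \ref{sec-shells} and \ref{sec-eta} hold for every ${\bf x}$, as long as the solution exists and we follow it.

\section{End of the proof}\label{sec-end}

\begin{proof}[Proof of Theorem \ref{thm-main}]
On finitely many stages, the quantities in \eqref{crit} are finite by \eqref{rho} and Proposition \ref{prop-T}. So the solution exists beyond the time at which any outcome is produced. Let $\cQ_0=[-1,1]^{\mathbb N}$, with the product topology, and let
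$$\cQ_{k+1}=\{{\bf x}\in\cQ_k:\ |f_k({\bf x})|\le1/N\}.$$
Then $f_k$ is defined on $\cQ_k$.

We claim that $f_k$ is continuous on $\cQ_k$. Let ${\bf x}^l\to{\bf x}$ in $\cQ_k$. The initial densities converge uniformly, and our estimates give the other hypotheses of Lemma \ref{lem-stab}. Hence each $r_j^l$ converges to $r_j$ in $C^1$ on the interval on which both solutions are followed. By Proposition \ref{prop-shells}(i), the thresholds that begin and end a collision are crossed at a speed bounded below, and the velocities involved are equicontinuous. So these times converge, and so do the outcomes. If the flight of $H_n$ is interrupted for one of the two solutions, the minimum defining $f_{2n}$ for the other is close to $1/2$, so the conclusion holds in this case too. In particular, each $\cQ_k$ is compact.

Truncate $(-1)^kf_k$ to $[-2/N,2/N]$, and give it the values $\pm2/N$ on the faces $x_k=\pm1$. By Proposition \ref{prop-shells}(iv), this defines a continuous function on the union of $\cQ_k$ and these faces. By Tietze's theorem it has a continuous extension $\tilde f_k$ to $\cQ_0$. Fix $k$ and set $x_i=0$ for $i>k$. By the Poincar\'e--Miranda theorem, $\tilde f_0,\dots,\tilde f_k$ have a common zero. By induction on the index, this zero lies in $\cQ_1,\dots,\cQ_{k+1}$. Thus all the $\cQ_k$ are nonempty, and there is ${\bf x}\in\bigcap_k\cQ_k$.

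For this parameter every stage is completed, and $t_\infty=\lim t_n\le4\theta_0$. For $t\in I_n$ we have $\theta_{n+1}/2\le t_\infty-t\le4\theta_n$. By Proposition \ref{prop-shells}(ii) and $|\omega|\le\tau$, both $\eta(t,0)$ and $\|\eta(t)\|_{L^\infty}$ are comparable to $\eta_0K^{3n}=K^{-50}\theta_n^{-1/2}$. Hence $T_*=t_\infty$, and the bounds for $\eta$ follow. By Proposition \ref{prop-shells}(i), $\|\vu(t)\|_{L^\infty}\ge\frac12\theta_n^{\beta-1}$. Finally, \eqref{rho} gives $\vr\le\cC\theta_0^{1-2\beta}$ on $[0,T_*)\times\Omega$. Taking $\theta_0$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take the solution above and $T=T_*$. It satisfies the weak formulations, the renormalized continuity equation and the energy balance for all $t<T$. The energy balance and Proposition \ref{prop-T} give
$$\sqrt\vr\,\vu\in L^\infty L^2,\qquad\vu\in L^2W^{1,2}_0,\qquad(\eta,\TT)\in L^\infty L^2\cap L^2W^{1,2}$$
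on $(0,T)$. By the equations, $\vr$, $\vr\vu$, $\eta$ and $\TT$ then extend weakly continuously to $t=T$. So this is a finite energy weak solution with bounded density. It is not strong on $[0,T]$, because $\eta$ is unbounded.
\end{proof}

\end{document}
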